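\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\providecommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed}

\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\DeclareMathOperator{\low}{low}

\begin{document}

\title{Ancestry Labeling Schemes for Trees of Small Depth\\ by Repeating Parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an {\em ancestry labeling scheme}, each node of a rooted forest receives a bit string, and the strings of two nodes must reveal whether one node is an ancestor of the other. Fraigniaud and Korman proved that $\log n+2\log d+O(1)$ bits suffice for forests with at most $n$ nodes and depth at most $d$. We give a half-page proof of their theorem, which also improves the bound to $\lceil\log n\rceil+\lceil\log d\rceil+6$. The labels are read off the parenthesis string of the forest, after each parenthesis has been repeated a suitable number of times. The proof uses no tree decomposition and no induction. Its only estimate comes from the fact that a node belongs to at most $d$ rooted subtrees.
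\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background}

A structural query on an XML document reduces to ancestry tests in a tree. A search engine can run these tests on its index alone if every node carries a suitable label, and the labels should be short so that the index fits in memory. The classical solution \cite{KNR92} stores the two endpoints of an interval obtained from a depth-first traversal, at a cost of about $2\log n$ bits for $n$ nodes.

XML trees tend to be shallow. This led Fraigniaud and Korman \cite{FK09} to study forests of depth at most $d$, for which they obtained labels of $\log n+2\log d+O(1)$ bits. Their idea is to place the endpoints of a long interval on a coarse grid, so that only few intervals are ever used. To fit a forest into these intervals, they cut each tree along the path from its root to a separator and embed the pieces recursively. An induction over $\log n$ scales, with a separate error allowance for each scale, bounds the space lost to rounding. The journal version \cite{FK16} follows the same plan, and needs only the lengths of the removed paths to be bounded by $d$.

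For unrestricted depth, the optimal label size is $\log n+\Theta(\log\log n)$ \cite{ABR05,FK16}. The simplest scheme of that size known to us is due to Dahlgaard, Knudsen and Rotbart \cite{DKR15}; see also the variant in \cite{GJL21}. It visits children in order of subtree size, rounds interval lengths to powers of $1+\varepsilon$, and bounds the accumulated error by induction. Its labels have $\log n+2\log\log n+O(1)$ bits, which gives the theorem of \cite{FK09} only when $d=\Omega(\log n)$. As its authors point out, it still uses $\log n+\log\log n+O(1)$ bits at constant depth.

\subsection{Other related work}

Several of our ingredients are borrowed. The interval test is from \cite{KNR92}, and grids that coarsen as the intervals grow are from \cite{FK09}. Giving each item of a sequence a segment proportional to its weight, and naming the item by a round binary number inside that segment, is the principle of the alphabetic codes of Gilbert and Moore \cite{GM59}. Skipping identifiers during a traversal, so that their low-order bits can carry information, is used for adjacency labeling by Bonichon, Gavoille and Labourel \cite{BGL06}, by Alstrup, Dahlgaard and Knudsen \cite{ADK17}, and recently by Rotbart \cite{R26}. In particular, the caterpillar scheme in \cite[Section~3]{ADK17} reserves a power of two for each node of a path, and bounds the sum of these powers.

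\subsection{Our contributions}

We prove the theorem of Fraigniaud and Korman, for all $n$ and $d$, with the smaller label size $\lceil\log n\rceil+\lceil\log d\rceil+6$. We are not aware of an earlier bound of the form $\log n+\log d+O(1)$.

The simplification comes from reserving the room for rounding in advance. The room given to a node depends only on the size of its subtree, and not on the intervals of its descendants. Rounding errors therefore never compound, and a single sum replaces the decomposition and the induction.

As in \cite{FK09}, an adjacency labeling scheme and a small universal graph follow.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ be a {\em rooted forest}, that is, a disjoint union of rooted trees, and let $|F|$ be its number of nodes. Consider the path from a node $v$ to the root of its tree. The number of nodes on this path is the {\em depth} of $v$, and the nodes on it other than $v$ are the {\em ancestors} of $v$. The subtree $T_u$ consists of $u$ and all nodes that have $u$ as an ancestor. For positive integers $n$ and $d$, we write $\cF(n,d)$ for the family of rooted forests having at most $n$ nodes, all of depth at most $d$.

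An {\em ancestry labeling scheme} for $\cF(n,d)$ is a pair of algorithms. The {\em marker} $\cM$ receives a forest $F\in\cF(n,d)$ and gives each node $v$ a bit string $L(v)$. The {\em decoder} $\cD$ receives the labels $L(u)$ and $L(v)$ of two nodes of $F$, and decides in polynomial time whether $u$ is an ancestor of $v$. The decoder may depend on the family, but it has no access to $F$. The {\em label size} is the length of the longest label that the marker ever assigns.

Logarithms are in base $2$, and $1$ counts as a power of two. For a positive integer $a$, let $\low(a)$ be the largest power of two dividing $a$, i.e., the value of its lowest nonzero bit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A simple ancestry labeling scheme for $\cF(n,d)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first describe the idea. When a forest is written as a string of nested parentheses, ancestry can be read from the positions of the parentheses. This remains true if each parenthesis is replaced by a run of copies, and we may then pick any position in each run. A long run contains a round number, which is cheap to store. We give a node $v$ runs of length roughly $1+|T_v|/d$. This makes the interval of $v$ only $O(d)$ times as long as its runs, while the whole string keeps length $O(n)$.

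\begin{theorem}\label{thm:anc}
The family $\cF(n,d)$ has an ancestry labeling scheme with label size $\lceil\log n\rceil+\lceil\log d\rceil+6$. In particular, $\log n+2\log d+O(1)$ bits suffice.
\end{theorem}

\begin{proof}
Let $F\in\cF(n,d)$. For each node $v$, let $p(v)$ be the power of two satisfying
\begin{equation}\label{eq:p}
p(v)\;\le\; 1+|T_v|/d\;<\;2p(v).
\end{equation}

\noindent{\em The marker.}
Traverse the trees of $F$ depth-first, one after the other. Write a run of $2p(v)$ opening parentheses on entering a node $v$, and a run of $2p(v)$ closing parentheses on leaving $T_v$. Number the positions of the resulting string from $0$. Each of the two runs of $v$ contains exactly one position congruent to $p(v)$ modulo $2p(v)$. Call these positions $a(v)<b(v)$. The label of $v$ is the pair of positive integers
\[
L(v)=\big(a(v),\,j(v)\big),\qquad\mbox{where}\qquad j(v)=\frac{b(v)-a(v)}{2p(v)}.
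\]

\noindent{\em The decoder.}
A node $u$ is an ancestor of $v$ if and only if the traversal enters $v$ after entering $u$ and before leaving $T_u$, that is, if and only if $a(u)<a(v)<b(u)$. Since $a(u)$ is an odd multiple of $p(u)$, we have $p(u)=\low(a(u))$. So the decoder just tests whether
\begin{equation}\label{eq:test}
a(u)\;<\;a(v)\;<\;a(u)+2\,j(u)\low(a(u)).
\end{equation}

\noindent{\em The label size.}
Let $H$ be either $F$ or a subtree $T_v$. The subtrees $T_w$ with $w\in H$ lie inside $H$. Each node belongs to at most $d$ of them, because its depth is at most $d$. Hence $\sum_{w\in H}|T_w|\le d\,|H|$, and by (\ref{eq:p}) the number of parentheses written for the nodes of $H$ is
\[
\sum_{w\in H}4p(w)\;\le\;4|H|+\frac{4}{d}\sum_{w\in H}|T_w|\;\le\;8|H|.
\]
Taking $H=F$ gives $a(v)<8n$. All the parentheses from position $a(v)$ to position $b(v)$ are written for nodes of $T_v$, so taking $H=T_v$ and using (\ref{eq:p}) gives
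\[
b(v)-a(v)\;<\;8|T_v|\;<\;16\,d\,p(v),
\]
that is, $j(v)<8d$. Thus $a(v)$ and $j(v)$ fit in two fields of fixed widths $\lceil\log n\rceil+3$ and $\lceil\log d\rceil+3$.
\end{proof}

For an example, let $d=3$, let the root $r$ have children $x$ and $y$, and let $x$ have one child $z$. Then $p(r)=2$ and $p(x)=p(y)=p(z)=1$. The string is shown below, with the chosen positions above it and the owner of each run beneath it.
\[
\underbrace{(\;(\;\overset{2}{(}\;(}_{r}\;\;
\underbrace{(\;\overset{5}{(}}_{x}\;\;
\underbrace{(\;\overset{7}{(}}_{z}\;\;
\underbrace{)\;\overset{9}{)}}_{z}\;\;
\underbrace{)\;\overset{11}{)}}_{x}\;\;
\underbrace{(\;\overset{13}{(}}_{y}\;\;
\underbrace{)\;\overset{15}{)}}_{y}\;\;
\underbrace{)\;)\;\overset{18}{)}\;)}_{r}
\]
The labels are $L(r)=(2,4)$, $L(x)=(5,3)$, $L(z)=(7,1)$ and $L(y)=(13,1)$.

The scheme is also efficient. On a word RAM, the marker takes $O(n)$ time. The decoder takes constant time, since $\low(a)$ is the bitwise conjunction of $a$ and $-a$ in two's complement.

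%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An adjacency labeling scheme and an explicit universal graph for $\cF(n,d)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An {\em adjacency labeling scheme} is defined like an ancestry labeling scheme, except that the decoder must tell whether the two nodes are neighbors. By appending the depth to each label, Fraigniaud and Korman \cite{FK09} obtained such a scheme with $\log n+3\log d+O(1)$ bits. The same step applies here. It is now known that $\log n+O(1)$ bits suffice for adjacency in all forests \cite{ADK17}, so the interest of the next two statements lies in their short proofs.

\begin{theorem}\label{thm:adj}
The family $\cF(n,d)$ has an adjacency labeling scheme with label size $\lceil\log n\rceil+2\lceil\log d\rceil+6$.
\end{theorem}

\begin{proof}
Append to $L(v)$ the depth $h(v)\in\{1,\dots,d\}$ of $v$, using $\lceil\log d\rceil$ bits. Then $u$ is the parent of $v$ exactly when (\ref{eq:test}) holds and $h(v)=h(u)+1$. The decoder runs this test in both directions.
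\end{proof}

A graph is {\em universal} for a family if it contains every member of the family as an induced subgraph. The standard passage from labels to universal graphs \cite{KNR92} now gives an explicit graph, which has $O(n)$ nodes when $d$ is constant.

\begin{corollary}
The family $\cF(n,d)$ has a universal graph with fewer than $64nd^2$ nodes.
\end{corollary}

\begin{proof}
Take as nodes the triples $(a,j,h)$ of positive integers with $a<8n$, $j<8d$ and $h\le d$. Join $(a,j,h)$ to $(a',j',h+1)$ whenever $a<a'<a+2j\low(a)$. For $F\in\cF(n,d)$, the map $v\mapsto(a(v),j(v),h(v))$ is injective, because distinct nodes have disjoint runs. It preserves adjacency and non-adjacency by the proof of Theorem~\ref{thm:adj}.
\end{proof}

Theorem~\ref{thm:anc} and \cite{DKR15} together give ancestry labels of $\log n+\min\{\log d,\,2\log\log n\}+O(1)$ bits. We leave open the problem of determining the optimal size, as a function of $n$ and $d$, up to an additive constant.

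\begin{thebibliography}{99}

\bibitem{ABR05}
S.~Alstrup, P.~Bille, and T.~Rauhe.
Labeling schemes for small distances in trees.
{\em SIAM J. Discrete Math.} 19(2):448--462, 2005.

\bibitem{ADK17}
S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen.
Optimal induced universal graphs and adjacency labeling for trees.
{\em J. ACM} 64(4), 2017. Section numbers refer to arXiv:1504.02306.

\bibitem{BGL06}
N.~Bonichon, C.~Gavoille, and A.~Labourel.
Short labels by traversal and jumping.
In {\em Proc. SIROCCO}, pages 143--156, 2006.

\bibitem{DKR15}
S.~Dahlgaard, M.~B.~T. Knudsen, and N.~Rotbart.
A simple and optimal ancestry labeling scheme for trees.
In {\em Proc. ICALP}, 2015. arXiv:1407.5011.

\bibitem{FK09}
P.~Fraigniaud and A.~Korman.
Compact ancestry labeling schemes for trees of small depth.
arXiv:0902.3081, 2009. See also: Compact ancestry labeling schemes for XML trees, in {\em Proc. SODA}, 2010.

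\bibitem{FK16}
P.~Fraigniaud and A.~Korman.
An optimal ancestry labeling scheme with applications to XML trees and universal posets.
{\em J. ACM} 63(1), 2016. arXiv:1611.02589.

\bibitem{GJL21}
P.~Gawrychowski, W.~Janczewski, and J.~{\L}opusza\'nski.
Shorter labels for routing in trees.
In {\em Proc. SODA}, 2021. arXiv:2003.06691.

\bibitem{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
{\em Bell System Technical Journal} 38(4):933--967, 1959.

\bibitem{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich.
Implicit representation of graphs.
{\em SIAM J. Discrete Math.} 5(4):596--603, 1992.

\bibitem{R26}
N.~Rotbart.
Adjacency labeling schemes of size $\log n+O(\log\log^* n)$ for graphs of bounded treewidth.
arXiv:2611.03620, 2026.

\end{thebibliography}

\end{document}
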